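\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sw}{\mathsf{c}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ab}{\overline{\mathsf{Ab}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ax}[1]{\textup{\textbf{[C$\partial$.#1]}}}
\allowdisplaybreaks

\begin{document}

\title[Algebras of the Tangent Bundle Monad]{The Algebras of the Tangent Bundle Monad\\ of a Cartesian Difference Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

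\begin{abstract}
Alvarez-Picallo and Lemay proved that a Cartesian difference category carries a tangent bundle monad whose free algebras, and more generally whose linear algebras, again form a Cartesian difference category. We determine when this extends to all algebras. Suppose that there are negatives and that maps with zero derivative are constant. Then the whole Eilenberg-Moore category is, up to splitting idempotents, a Cartesian difference category with negatives if and only if $f(x+y)=f(x)+\dd[f](x,y)$ for every map $f$. In that case every algebra is a retract of a linear one. Neither hypothesis can be dropped. Whether or not the equation holds, algebras and their morphisms are determined by first-order data. For smooth manifolds we obtain a complete classification, which solves a problem of Jubin: the algebras of the tangent bundle monad are the square-zero Nijenhuis tensors, of possibly varying rank, whose leaves are geodesically complete.
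\end{abstract}

\maketitle

\section{Introduction}

Cartesian differential categories~\cite{BCS09} give an equational account of the directional derivative. Alvarez-Picallo and Lemay~\cite{APL21} widened this account to Cartesian difference categories, in which an operator $\e$ interpolates between differential calculus ($\e=0$) and finite differences ($\e=1$). Their main structural theorem concerns the tangent bundle monad $\T$ of such a category $\X$, which generalizes the monad of~\cite{CC14,Jub12,Man12}. It says that the Kleisli category $\X_\T$, and the larger category $\X^\T_{lin}$ of linear $\T$-algebras, are Cartesian difference categories. Their argument does not reach the full Eilenberg-Moore category $\X^\T$, which, as they point out, is not understood even for smooth functions.

Two other works address $\X^\T$ when $\e=0$. Lemay~\cite{Lem23} showed that it is a tangent category, and related its differential objects to the linear algebras. Jubin~\cite{Jub12} studied algebras $h:\T M\to M$ on manifolds. He proved that the sets $h(\T_xM)$ form a singular foliation and, under a tameness hypothesis, identified its tangent distribution. He described the algebras of rank zero, the affine algebras, and many algebras of rank one, and he showed that if $h(x,y)=x+N_xy$ then $N$ is a square-zero Nijenhuis tensor. The classification of all algebras was left as the principal open problem.

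In this paper we treat arbitrary algebras, for arbitrary $\e$. Section~\ref{sec:cdc} reviews the axioms and derives an identity for second derivatives that was left open in~\cite{APL21}. In Section~\ref{sec:monad} we show that, given negatives and the constancy principle, an algebra is determined by its first derivative along the zero section, and that this derivative also determines which maps are morphisms (Theorem~\ref{thm:first}). Section~\ref{sec:EM} contains the extension of the theorem of~\cite{APL21}. Call $\X$ \emph{exact} if $f(x+y)=f(x)+\dd[f](x,y)$ always holds. If $\X$ is exact and has negatives, then every algebra is a retract of a linear one. Conversely, under the constancy principle, if $\X$ is not exact then $\X^\T$ has no Cartesian difference structure with negatives at all, even one unrelated to that of $\X$ (Theorem~\ref{thm:main}). Under a splitting condition the retracts become isomorphisms, and $\X^\T$ itself is a Cartesian difference category (Theorem~\ref{thm:split}). This applies to the calculus of finite differences. Section~\ref{sec:ex} gives examples which show that the hypotheses are needed. In Section~\ref{sec:smooth} we turn to the basic case that is not exact, and classify all algebras on finite-dimensional smooth manifolds, together with their morphisms (Theorem~\ref{thm:smooth}).

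\section*{Conventions}
We use generalized elements, so $f(x,y)$ stands for $f\circ\langle x,y\rangle$, and we omit brackets in iterated products. We abbreviate $\dd[f]$ to $\dd f$ and $\dd[\dd[f]]$ to $\dd^2f$. A map $f$ is \textbf{pointed} if $f(0)=0$. Manifolds are smooth, Hausdorff, second countable, finite-dimensional, and without boundary.

\section{Cartesian Difference Categories}\label{sec:cdc}

We begin with the definitions from~\cite{APL21}, and then draw some consequences of them.

\subsection{The Axioms}

A Cartesian left additive category is a category with finite products whose hom-sets are commutative monoids, such that precomposition with any map and postcomposition with projections preserve sums and zero. It \textbf{has negatives} if these monoids are groups. An infinitesimal extension is a family of additive maps $\e_A:A\to A$ with $\e_{A\times B}=\e_A\times\e_B$. We write $\e f$ for $\e_B\circ f$.

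\begin{defi}[{\cite[Section 4.2]{APL21}}]
A \textbf{Cartesian difference category} is a Cartesian left additive category with an infinitesimal extension, together with an assignment of a map $\dd f:A\times A\to B$ to each map $f:A\to B$, such that:
\begin{itemize}[leftmargin=5em]
\item[\ax0] $f(x+\e y)=f(x)+\e\,\dd f(x,y)$;
\item[\ax1] $\dd[f+g]=\dd f+\dd g$, $\dd[0]=0$, and $\dd[\e f]=\e\,\dd f$;
\item[\ax2] $\dd f(x,y+z)=\dd f(x,y)+\dd f(x+\e y,z)$ and $\dd f(x,0)=0$;
\item[\ax3] $\dd[1](x,y)=y$ and $\dd[\pi_i](x,y)=\pi_i(y)$;
\item[\ax4] $\dd[\langle f,g\rangle]=\langle\dd f,\dd g\rangle$;
\item[\ax5] $\dd[g\circ f](x,y)=\dd g(f(x),\dd f(x,y))$;
\item[\ax6] $\dd^2f(x,y,0,z)=\dd f(x+\e y,z)$;
\item[\ax7] $\dd^2f(x,y,z,w)=\dd^2f(x,z,y,w)$.
\end{itemize}
A map $f$ is \textbf{linear} if $\dd f(x,y)=f(y)$.
\end{defi}

In~\cite{APL21} the last axiom is stated for $w=0$ and then shown to be equivalent to the form above. Cartesian differential categories are the case $\e=0$. Linear maps are additive and commute with $\e$. Projections, addition, $\e$, and negation (if present) are linear. To \emph{differentiate an equation in a variable, in the direction $z$}, means to apply $\dd$ to both sides and evaluate on the increment which is $z$ in that variable and $0$ in the others.

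\subsection{Second Derivatives}

Put $f''(x;y,z)=\dd^2f(x,y,z,0)$, which is symmetric in $y$ and $z$. When there are negatives, we also put
\[\delta=1-\e,\qquad\tau=1-\e^2.\]
Part (i) of the next lemma is from~\cite[Section 4.2]{APL21}, where it is asked whether the second identity in (ii) always holds.

\begin{lem}\label{lem:second}
For every map $f$ in a Cartesian difference category:
\begin{enumerate}[(i)]
\item $\dd f(x,\e y)=\e\,\dd f(x,y)$;
\item $\dd f(x+\e y,z)=\dd f(x+\e^2y,z)$, and $\e f''=\e^2f''$.
\end{enumerate}
If there are negatives, then moreover:
\begin{enumerate}[(i),start=3]
\item $\dd f(x,\delta y)=\delta\,\dd f(x,y)$;
\item $\delta\,\dd f(x,y)$ is additive in $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply \ax0 to $\dd f$ at $(x,0)$ with increment $(0,y)$, and use \ax6. For (ii), we compute:
\begin{align*}
\dd f(x,y+v)&=\dd^2f(x,0,0,y+v)\tag*{\ax6}\\
&=\dd^2f(x,0,0,y)+\dd^2f(x,\e y,0,v)\tag*{\ax2}\\
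&=\dd f(x,y)+\dd f(x+\e^2y,v).\tag*{\ax6}
\end{align*}
Differentiate in $v$ at $v=0$, in the direction $z$. The term $\dd f(x,y)$ contributes $0$, so
\[\dd^2f(x,y,0,z)=\dd^2f(x+\e^2y,0,0,z).\]
By \ax6 this is the first identity. Differentiating that identity in $y$ at $0$, in the direction $u$, gives $\dd^2f(x,z,\e u,0)=\dd^2f(x,z,\e^2u,0)$. By (i) this is the second identity.

By (ii), translating $x$ by $\e\delta y$ does not change $\dd f(x,z)$. Hence \ax2 and (i) give
\[\dd f(x,y)=\dd f(x,\delta y)+\dd f(x+\e\delta y,\e y)=\dd f(x,\delta y)+\e\,\dd f(x,y),\]
which is (iii). Finally, \ax2 for $f$ and \ax0 for $\dd f$ give
\[\dd f(x,y+z)=\dd f(x,y)+\dd f(x,z)+\e f''(x;z,y).\]
Since $\delta\e f''=0$, we obtain (iv).
\end{proof}

\subsection{Exactness and Constancy}

Two properties of a difference combinator will govern its algebras.

\begin{defi}
A Cartesian difference category is \textbf{exact} if $f(x+y)=f(x)+\dd f(x,y)$ for every map $f$. It satisfies the \textbf{constancy principle} if every $g:C\times A\to B$ for which $\dd g((c,x),(0,y))=0$ identically satisfies $g(c,x)=g(c,0)$.
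\end{defi}

The constancy principle is a version with parameters of a familiar condition; compare the Taylor property of~\cite{Ehr18}. Exactness implies it. If every $\e_A$ is invertible then the category is exact, by \ax0 and Lemma~\ref{lem:second}(i).

\begin{exa}\label{ex:basic}
The following categories from~\cite[Section 5]{APL21} have negatives and satisfy the constancy principle.
\begin{enumerate}[(i)]
\item $\mathsf{SMOOTH}$ consists of Euclidean spaces and smooth maps, with $\e=0$ and the directional derivative. It is not exact.
\item $\Ab$ consists of abelian groups and all functions, with $\e=1$ and $\dd f(x,y)=f(x+y)-f(x)$. It is exact.
\item $\mathsf{MOD}_R$ consists of modules over a commutative ring and their homomorphisms, with $\e$ any scalar and $\dd f(x,y)=f(y)$. It is exact.
\end{enumerate}
\end{exa}

\begin{lem}\label{lem:exact}
In an exact Cartesian difference category with negatives, additive maps are linear. If $f$ is pointed, then $f(\e x)=\e f(x)$, and for $\lambda\in\{\delta,\tau\}$ the map $\lambda f$ is additive and
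\[f(x+\lambda y)=f(x)+\lambda f(y).\]
\end{lem}
\begin{proof}
The first claim is immediate. If $f$ is pointed then $f(y)=\dd f(0,y)$. So $f$ commutes with $\e$ and $\delta f$ is additive, by Lemma~\ref{lem:second}(i) and (iv). By part (iii) of that lemma,
\[f(x+\delta y)-f(x)=\delta\,\dd f(x,y)=\delta f(x+y)-\delta f(x)=\delta f(y).\]
The claims for $\tau=\delta(1+\e)$ follow, since $\delta f(y+\e y)=\tau f(y)$.
\end{proof}

\section{The Tangent Bundle Monad}\label{sec:monad}

Throughout this section and the next, $\X$ is a Cartesian difference category.

\subsection{Free and Linear Algebras}

The tangent bundle monad~\cite[Section 6.1]{APL21} is given by $\T A=A\times A$ and
\[\T f(x,y)=(f(x),\dd f(x,y)),\qquad\eta(x)=(x,0),\qquad\mu(x,y,z,w)=(x,y+z+\e w).\]
Thus a $\T$-algebra is an object $A$ with a map $\nu:A\times A\to A$ such that
\begin{equation}\label{eq:alg}
\nu(x,0)=x,\qquad\nu\bigl(\nu(x,y),\dd\nu(x,y,z,w)\bigr)=\nu(x,y+z+\e w).
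\end{equation}
A morphism $f:(A,\nu)\to(B,\omega)$ is a map with $f\circ\nu=\omega\circ\T f$. Products of algebras are formed componentwise. An algebra is \textbf{linear} if $\nu$ is linear, and $\X^\T_{lin}$ is the full subcategory of $\X^\T$ on such algebras. It contains the free algebras $(\T A,\mu)$. Substitution in~\eqref{eq:alg} shows that the linear algebras are precisely those of the form
\begin{equation}\label{eq:linalg}
\nu(x,y)=x+Ny,\qquad N\text{ linear},\qquad N^2=\e N.
\end{equation}
(The last condition is missing from the examples in~\cite[Section 6.2]{APL21}.) The result that we extend is the following.

\begin{thm}[{\cite[Sections 6.2 and 6.3]{APL21}}]\label{thm:APL}
The categories $\X_\T$ and $\X^\T_{lin}$ are Cartesian difference categories, with sums, $\e$, and $\dd$ computed in $\X$.
\end{thm}

\subsection{The Structure Tensor of an Algebra}

The map $N$ in~\eqref{eq:linalg} has an analogue for every algebra. By \ax6 and \ax7, the maps
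\[\ell(x,y)=(x,0,0,y),\qquad\sw(x,y,z,w)=(x,z,y,w)\]
define natural transformations $\T\Rightarrow\T^2$ and $\T^2\Rightarrow\T^2$, as in a tangent category~\cite{CC14}.

\begin{defi}
The \textbf{structure tensor} of a map $\nu:\T A\to A$ is $N_\nu=\T\nu\circ\ell:\T A\to\T A$. A map $f:A\to B$ \textbf{intertwines} endomorphisms $N$ of $\T A$ and $P$ of $\T B$ if $\T f\circ N=P\circ\T f$. We write $N^\T=\sw\circ\T N\circ\sw$ and $J_A=N_{\mu_A}$.
\end{defi}

Explicitly, $J_A(x,y,z,w)=(x,y,0,z+\e w)$. Intertwining maps are closed under composition.

\begin{lem}\label{lem:inter}
\begin{enumerate}[(i)]
\item If $f\circ\nu=\omega\circ\T f$, then $f$ intertwines $N_\nu$ and $N_\omega$. In particular, for any $f:A\to B$, the map $\T f$ intertwines $J_A$ and $J_B$.
\item If $f$ intertwines $N$ and $P$, then $\T f$ intertwines $N^\T$ and $P^\T$.
\item If $(A,\nu)$ is an algebra, then $\nu$ intertwines both $J_A$ and $N_\nu^\T$ with $N_\nu$.
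\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the naturality of $\ell$ and $\mu$, and (ii) from that of $\sw$. For (iii), note that $\mu\circ\sw=\mu$, so both $\nu\circ\mu$ and $\nu\circ(\T\nu\circ\sw)$ equal $\nu\circ\T\nu$. By (i), it remains to see that $N_{\T\nu\circ\sw}=N_\nu^\T$. These maps are the composites of $\T^2\nu$ with $\T\sw_A\circ\ell_{\T A}$ and with $\sw_{\T A}\circ\T\ell_A\circ\sw_A$. Each of the latter sends $(x,y,z,w)$ to $(x,0,y,0,0,z,0,w)$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $\X$ have negatives and satisfy the constancy principle. If $G:\T^2A\to B$ intertwines both $J_{\T A}$ and $J_A^\T$ with the same endomorphism of $\T B$, then $G=G\circ\T\eta\circ\mu$.
\end{lem}
\begin{proof}
We have $\T G\circ J_{\T A}=\T G\circ J_A^\T$. At a base point $p$, the maps $J_{\T A}$ and $J_A^\T$ send the increment $(y,0,w,0)$ to $v_1=(0,0,y+\e w,0)$ and $v_2=(0,y,0,w)$ respectively. Hence $\dd G(p,v_1)=\dd G(p,v_2)$, and \ax2 gives $\dd G(p+\e v_1,v_2-v_1)=0$. Since $p$ is arbitrary,
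\[\dd G\bigl(p,(0,y,-y-\e w,w)\bigr)=0.\]
So $G(x,y,s-y-\e w,w)$ has zero derivative in $(y,w)$, and therefore equals $G(x,0,s,0)$. Now take $s=y+z+\e w$.
\end{proof}

\begin{thm}\label{thm:first}
Let $\X$ have negatives and satisfy the constancy principle.
\begin{enumerate}[(i)]
\item A map $\nu:\T A\to A$ with $\nu\circ\eta=1$ is an algebra if and only if it intertwines both $J_A$ and $N_\nu^\T$ with $N_\nu$.
\item Given algebras $(A,\nu)$ and $(B,\omega)$, a map $f:A\to B$ is a morphism if and only if it intertwines $N_\nu$ and $N_\omega$.
\item An algebra structure on $A$ is determined by its structure tensor.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in (i) and (ii) is Lemma~\ref{lem:inter}. For sufficiency in (i), that lemma shows that $G=\nu\circ\T\nu$ satisfies the hypothesis of Lemma~\ref{lem:factor}. Since $G\circ\T\eta=\nu$, we get $\nu\circ\T\nu=\nu\circ\mu$.

For sufficiency in (ii), the map $f\circ\nu$ intertwines $J_A$ and $N_\omega$. So $\T(f\circ\nu)$ intertwines $J_A^\T$ with $N_\omega^\T$, and $J_{\T A}$ with $J_B$. Thus Lemma~\ref{lem:factor} applies to $G=\omega\circ\T(f\circ\nu)$, and gives $G=\omega\circ\T f\circ\mu$. Precomposing with $\eta_{\T A}$ yields $f\circ\nu=\omega\circ\T f$. For (iii), take $f=1$.
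\end{proof}

\section{The Eilenberg-Moore Category of $\T$}\label{sec:EM}

We now determine when Theorem~\ref{thm:APL} extends to all algebras. We prove first that exactness is sufficient, and then that it is necessary.

\subsection{Algebras as Retracts of Linear Algebras}

In this subsection $\X$ is exact and has negatives, and $(A,\nu)$ is an algebra. We shall factor both $\e^2$ and $\tau^2$ through linear algebras, and then use $\e^2+\tau=1$ to combine the factorizations.

The maps $\nu$ and $n(y)=\nu(0,y)$ are pointed, so Lemma~\ref{lem:exact} applies to them. In particular $\lambda\nu(x,y)=\lambda x+\lambda n(y)$ for $\lambda\in\{\delta,\tau\}$. By exactness, setting $z=x'-x$ and $w=y'-y$ in~\eqref{eq:alg} gives
\begin{equation}\label{eq:law}
\nu\bigl(\nu(x,y),\,\nu(x',y')-\nu(x,y)\bigr)=\nu(x,\,x'-x+\delta y+\e y').
\end{equation}
Taking the first pair to be $(0,0)$, we obtain
\begin{equation}\label{eq:n}
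n(\nu(x,y))=n(x+\e y),\qquad\text{and hence}\qquad n\circ n=\e n.
\end{equation}

\begin{lem}\label{lem:eps}
There is an algebra morphism $\sigma:(A,\nu)\to(\T A,\mu)$ with $\nu\circ\sigma=\e^2$.
\end{lem}
\begin{proof}
Let $p(x)=\nu(\e x,-x)=\nu(x,-x)-\delta x$. For $a=\nu(x,y)$, equation~\eqref{eq:law} with $(x',y')=(0,0)$ gives
\[\nu(a,-a)=\nu(x,-x+\delta y)=\nu(x,-x)+\delta n(y).\]
Subtracting $\delta a=\delta x+\delta n(y)$ shows that $p(\nu(x,y))=p(x)$. Define $\sigma(x)=(\e p(x),\,n(x)-p(x))$. Then:
\begin{align*}
\mu(\T\sigma(x,y))&=\bigl(\e p(x),\ n(x)-p(x)+\e\,\dd p(x,y)+\e\,\dd n(x,y)-\e\,\dd p(x,y)\bigr)\\
&=\bigl(\e p(x),\ n(x+\e y)-p(x)\bigr)\tag*{\ax0}\\
&=\sigma(\nu(x,y)).\tag*{by \eqref{eq:n}}
\end{align*}
So $\sigma$ is a morphism. Applying~\eqref{eq:law} to the pairs $(\e x,-x)$ and $(0,x)$, we also find:
\begin{align*}
\nu(\sigma(x))&=\nu\bigl(p(x),n(x)-p(x)\bigr)-\delta p(x)\\
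&=\nu(\e x,-\delta x)-\delta p(x)\\
&=\bigl(\e x+\delta n(-x)\bigr)-\bigl(\delta\e x+\delta n(-x)\bigr)=\e^2x.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:tau}
There are a linear algebra $V$ on $A\times A$ and algebra morphisms $i:A\to V$ and $r:V\to A$ such that $r\circ i=\tau^2$ and $r=\tau\rho$ for some map $\rho$.
\end{lem}
\begin{proof}
The map $K=\tau n$ is additive, so it is linear and commutes with $\e$. From Lemma~\ref{lem:exact} and~\eqref{eq:n} we have
\[K\circ n=\e K,\quad K^2=\e\tau K,\quad\tau\nu(x,y)=\tau x+Ky,\quad K\nu(x,y)=Kx+\e Ky.\]
Define linear maps by the following matrices, whose entries commute:
\[N=\begin{pmatrix}K&\e^2\\ \e K&\e-K\end{pmatrix},\qquad i=\begin{pmatrix}\tau\\K\end{pmatrix},\qquad r=\begin{pmatrix}\tau-\e K&\ 2K-\e\tau\end{pmatrix}.\]
The trace of $N$ is $\e$, and its determinant is $\e K(1-\tau-\e^2)=0$. Hence $N^2=\e N$, and $N$ defines a linear algebra $V$. Multiplying out, using $K^2=\e\tau K$ and $\tau+\e^2=1$, gives
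\[Ni=\begin{pmatrix}K\\ \e K\end{pmatrix},\qquad rN=\begin{pmatrix}\tau K&\ \e K\end{pmatrix},\qquad ri=\tau^2.\]
Thus $i(\nu(x,y))=(\tau x+Ky,\,Kx+\e Ky)=ix+Niy$, so $i$ is a morphism. Next, $r=\tau\rho$ for
\[\rho(a,b)=a-\e n(a)+2n(b)-\e b,\]
and $K\rho(a,b)=\tau Ka+\e Kb=rN(a,b)$. Therefore
\[\nu(rv,rv')=\tau\nu(\rho v,\rho v')=rv+K\rho(v')=r(v+Nv'),\]
so $r$ is a morphism.
\end{proof}

\begin{prop}\label{prop:retract}
If $\X$ is exact and has negatives, then every algebra $(A,\nu)$ is a retract in $\X^\T$ of a linear algebra on $A^4$.
\end{prop}
\begin{proof}
The algebra $\T A\times V$ is linear, and $\langle\sigma,i\rangle:A\to\T A\times V$ is a morphism. Let $f,g:\T A\times V\to A$ be given by $f(u,v)=\nu(u)$ and $g(u,v)=\rho(v)$. Then $f$ and $\tau g$ are morphisms. Put $R=f+\tau f+\tau g$. Since $\T$ preserves sums and commutes with $\tau$, Lemma~\ref{lem:exact} for $\nu$ gives
\[\nu\circ\T R=\nu\circ(\T f+\tau\T f+\tau\T g)=\nu\circ\T f+\tau\,\nu\circ\T f+\nu\circ\T(\tau g).\]
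It follows that $R$ is a morphism. Finally, $R\circ\langle\sigma,i\rangle=\e^2+\tau\e^2+\tau^2=1$.
\end{proof}

\subsection{An Obstruction}

A \textbf{Mal'cev operation} on an object $P$ of a category with products is a morphism $m:P^3\to P$ such that $m(a,b,b)=a=m(b,b,a)$. Having one is a property of the bare category. It can therefore rule out every Cartesian difference structure with negatives at once.

\begin{prop}\label{prop:malcev}
Let $\X$ have negatives, and suppose that every object of $\X^\T$ has a Mal'cev operation. Then $\delta f''=0$ for every map $f$ of $\X$. If $\X$ also satisfies the constancy principle, then it is exact.
\end{prop}
\begin{proof}
Given $f:A\to B$, put $\beta(x,y,u)=\delta f''(x;y,u)$. By Lemma~\ref{lem:second}, applied to $f$ and $\dd f$, this is additive in $u$, and $\beta(x,y,\e u)=\e\beta(x,y,u)=0$. By symmetry, $\beta(x,y,u)=\delta\,\dd[\dd f]((x,u),(y,0))$. So \ax2 and \ax6 for $\dd f$ give
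\begin{equation}\label{eq:beta}
\beta(x,0,u)=0,\qquad\dd\beta\bigl((x,0,u),(0,z,0)\bigr)=\beta(x,z,u).
\end{equation}
On $P=A\times A\times B$ define
\[\nu\bigl((x,y,b),(u,v,c)\bigr)=(x,y,b+\beta(x,y,u)).\]
This is an algebra, since~\eqref{eq:alg} reduces to $\beta(x,y,u)+\beta(x,y,u')=\beta(x,y,u+u'+\e u'')$.

Let $m$ be a Mal'cev operation on it. Put $p=(x,y,0)$, $o=(x,0,0)$, and $q=(u,0,0)$, so that $\nu(o,q)=o$. As $m$ is an algebra morphism,
\[p=m\bigl(\nu(p,0),\nu(o,0),\nu(o,q)\bigr)=\nu\bigl(p,\ \dd m((p,o,o),(0,0,q))\bigr).\]
Writing $\theta(x,y,u)$ for the first component of $\dd m((p,o,o),(0,0,q))$, we obtain
\[\beta(x,y,\theta(x,y,u))=0.\]
Differentiating $m(b,b,a)=a$ in $a$ shows that $\theta(x,0,u)=u$. Now differentiate the last display in $y$ at $0$, in the direction $z$, and let $\theta'$ be the corresponding derivative of $\theta$:
\begin{align*}
0&=\dd\beta\bigl((x,0,u),(0,z,\theta')\bigr)\tag*{\ax5}\\
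&=\dd\beta\bigl((x,0,u),(0,0,\theta')\bigr)+\dd\beta\bigl((x,0,u+\e\theta'),(0,z,0)\bigr)\tag*{\ax2}\\
&=0+\beta(x,z,u+\e\theta')\tag*{by \eqref{eq:beta}}\\
&=\beta(x,z,u).
\end{align*}
This proves the first claim.

Assume the constancy principle. By Lemma~\ref{lem:second}(iii), the derivative of $\dd f(x+\delta s,z)$ in $s$, in the direction $w$, is $\delta f''(x+\delta s;z,w)=0$. So $\dd f(x+\delta s,z)=\dd f(x,z)$. By \ax6, the derivative of $f(x+y)-\dd f(x,y)$ in $y$, in the direction $z$, is
\[\dd f(x+\e y+\delta y,z)-\dd f(x+\e y,z)=0.\]
Hence $f(x+y)-\dd f(x,y)$ equals its value at $y=0$, which is $f(x)$.
\end{proof}

\subsection{Difference Structure on All Algebras}

We can now put the two directions together.

\begin{thm}\label{thm:main}
Let $\X$ be a Cartesian difference category with negatives which satisfies the constancy principle. The following are equivalent:
\begin{enumerate}[(i)]
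\item $\X$ is exact;
\item every $\T$-algebra is a retract of a linear $\T$-algebra;
\item the idempotent completion of $\X^\T$ is equivalent to the idempotent completion of some Cartesian difference category with negatives;
\item every object of $\X^\T$ has a Mal'cev operation.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions~\ref{prop:retract} and~\ref{prop:malcev} give (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i). Under (ii), the full inclusion $\X^\T_{lin}\to\X^\T$ induces an equivalence of idempotent completions. So (iii) follows from Theorem~\ref{thm:APL}, since the negative of a morphism of linear algebras is again one.

In a Cartesian left additive category with negatives, every object is an abelian group object. A retract of such an object, with section $s$ and retraction $r$, has the Mal'cev operation $r(sa-sb+sc)$. The embedding of a category in its idempotent completion is fully faithful and preserves products, so (iii) implies (iv).
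\end{proof}

In many cases the retracts can be replaced by isomorphisms. We say that $\X$ has \textbf{Fitting decompositions} if each object is isomorphic to a product $A_0\times A_1$, with $\e$ nilpotent on $A_0$ and invertible on $A_1$. This is automatic if $\e$ is nilpotent or invertible.

\begin{thm}\label{thm:split}
Let $\X$ be an exact Cartesian difference category with negatives and Fitting decompositions, in which idempotents split. Then every $\T$-algebra is isomorphic to a linear one. Hence $\X^\T$ is equivalent to $\X^\T_{lin}$ and is, for a suitable choice of products, a Cartesian difference category. If $\e$ is invertible, then $\X^\T\simeq\X\times\X$.
\end{thm}
\begin{proof}
First, a pointed map $f:A_0\times A_1\to B_0\times B_1$ between Fitting decompositions is a product of maps. Indeed, $\delta$ is invertible on $A_0$, so Lemma~\ref{lem:exact} gives $f(a,b)=f(a,0)+f(0,b)$. For large $k$ we have $\e^kf(a,0)=0$ and $f(0,b)=\e^kf(0,\e^{-k}b)$. So $f(a,0)$ has no $B_1$-component, and $f(0,b)$ has no $B_0$-component. Applying this to $\nu$, every algebra is isomorphic to a product $(A_0,\nu_0)\times(A_1,\nu_1)$. The map $\nu_0=\delta^{-1}(\delta\nu_0)$ is additive, and hence linear.

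On objects where $\e$ is invertible, $(x,y)\mapsto(x,x+\e y)$ is an isomorphism from $\T$ to the monad $A\mapsto A\times A$, $f\mapsto f\times f$, whose multiplication is $(a,b,c,d)\mapsto(a,d)$. Naturality is \ax0. The induced map on $\T^2$ sends $(x,y,z,w)$ to a tuple with first entry $x$ and last entry $x+\e(y+z+\e w)$, so the multiplications agree. Thus $\nu_1(x,y)=x*(x+\e y)$ for an operation satisfying
\[a*a=a,\qquad(a*b)*(c*d)=a*d.\]
This is a rectangular band, and we decompose it in the classical way~\cite{How95}. Split the idempotents $a\mapsto a*0$ and $a\mapsto0*a$ as $s_Ir_I$ and $s_Jr_J$, through objects $I$ and $J$. Then $r_I(a*b)=r_I(a)$ and $r_J(a*b)=r_J(b)$, and $\langle r_I,r_J\rangle$ has the inverse $(i,j)\mapsto s_I(i)*s_J(j)$. By \ax0, it is an isomorphism onto the linear algebra on $I\times J$ with $N(u,v)=(0,\e v)$.

So the inclusion of $\X^\T_{lin}$ is an equivalence. Choose a quasi-inverse $F$ which is the identity on linear algebras, take $FA\times FB$ as the product of $A$ and $B$, and transport the structure along $F$. For the last claim, a band morphism $f:I\times J\to I'\times J'$ satisfies $f(i,j)=f(i,0)*f(0,j)$. So the band morphisms are precisely the products of a map $I\to I'$ and a map $J\to J'$.
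\end{proof}

\section{Examples and Counterexamples}\label{sec:ex}

\subsection{Finite Differences and Smooth Functions}

Idempotents split in $\Ab$, because every nonempty set carries an abelian group structure. By Theorem~\ref{thm:split}, the whole Eilenberg-Moore category $\Ab^{\,\T}$ is a Cartesian difference category, equivalent to $\Ab\times\Ab$. By Theorem~\ref{thm:main}, the category $\mathsf{SMOOTH}^\T$ has no Cartesian difference structure with negatives.

If idempotents do not split, then the retracts in Theorem~\ref{thm:main} are needed. Give Euclidean spaces and smooth maps the exact structure $\e=1$, $\dd f(x,y)=f(x+y)-f(x)$. The Whitehead manifold $W$ is a contractible $3$-manifold which is not homeomorphic to $\R^3$, although $W\times\R^2$ is diffeomorphic to $\R^5$~\cite{Sta62}. The rectangular band on $W\times\R^2$ is thus an algebra on $\R^5$. An abelian group structure on it in $\X^\T$ would consist of product maps, and would make $W$ a contractible abelian Lie group. This would force $W\cong\R^3$.

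\subsection{A Model without Negatives}

Let $\X$ consist of polynomial maps with coefficients in $\mathbb N$, with $\e=1$ and the finite difference operator. It is exact. The map
\[\nu((a,b),(u,v))=(a+u,\ b+2au+u^2)\]
is an algebra, since over $\mathbb Z$ it becomes a linear algebra in the coordinates $(a,b-a^2)$. Suppose that it were a retract of a linear algebra $x+Ny$, with section $i$ and retraction $r=(r_1,r_2)$. Replacing these by $i-i(0)$ and $x\mapsto r(x+i(0))$, we may assume that both are pointed.

Coefficients cannot cancel in $r_2(i(a,b))=b$. So some variable $x_j$ occurs as a monomial of $r_2$ and has $i_j(a,b)=b$. Since $r$ is a morphism, $r_2(Ny)=r_1(y)^2$, which has no linear terms. Hence the $j$th row of $N$ is zero. Since $i$ is a morphism, this gives $b+2au+u^2=b$, which is false. So (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main} needs negatives.

\subsection{Models without Constancy}

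For polynomials over $\mathbb F_p$ with the formal derivative, the algebras $((a,b),(u,v))\mapsto(a,b+u^p)$ and $((a,b),(u,v))\mapsto(a,b)$ have the same structure tensor. So Theorem~\ref{thm:first} needs the constancy principle.

The same is true of (ii)$\Rightarrow$(i) in Theorem~\ref{thm:main}. Take finite-dimensional rational vector spaces, and those functions $f$ for which $f-L_f$ has finite image for some, necessarily unique, $\mathbb Q$-linear map $L_f$. With $\e=0$ and $\dd f(x,y)=L_fy$, this is a Cartesian difference category with negatives. The indicator function of $0$ shows that it is not exact.

Let $(V,\nu)$ be an algebra. Then $L_\nu(x,y)=x+Ny$ with $N^2=0$, and~\eqref{eq:alg} with $w=0$ says that $\nu$ is an action of the group $V$. The subgroup $\ker N$ is divisible and has finite orbits, so it acts trivially. We obtain an action $x\cdot Ny=\nu(x,y)$ of $W=\im N$, with $x\cdot w-x-w$ in a fixed finite set $S$. Stabilizers lie in $-S$, so this action is free.

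Let $\rho:V\to W$ be a linear projection. Each orbit contains a point whose image under $\rho$ lies in $\rho(S)$, namely $x\cdot(-\rho x)$. Choose one such point $o(x)$ for each orbit, and write $x=o(x)\cdot w(x)$. Then $w-\rho$ and $o-(1-\rho)$ have finite image. Give $V\times W$ the linear algebra structure with tensor $(v,w)\mapsto(0,Nv)$. Since $N$ vanishes on $W$, both $\langle o,w\rangle$ and $(v,w)\mapsto v\cdot w$ are morphisms. They exhibit $(V,\nu)$ as a retract of a linear algebra.

\section{Algebras on Smooth Manifolds}\label{sec:smooth}

Theorem~\ref{thm:main} shows that linear algebras do not account for $\mathsf{SMOOTH}^\T$, and Theorem~\ref{thm:first} reduces its description to deciding which structure tensors occur. We settle this on an arbitrary manifold $M$. Here $\T$ is the usual tangent functor, $\eta$ is the zero section, and $\mu(x,y,z,w)=(x,y+z)$ in charts~\cite{Jub12}. An algebra is a smooth map $h:\T M\to M$ with
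\begin{equation}\label{eq:h}
h(x,0)=x,\qquad h\bigl(h(x,y),Dh(x,y)(z,w)\bigr)=h(x,y+z).
\end{equation}
We write $D_1h$ and $D_2h$ for the partial derivatives in $x$ and $y$. The structure tensor of $h$ is $N_x=D_2h(x,0)$.

\subsection{Square-Zero Nijenhuis Tensors}

\begin{defi}
A \textbf{square-zero Nijenhuis tensor} on $M$ is a smooth vector bundle endomorphism $N$ of $\T M$ such that $N^2=0$ and, for all vector fields $X$ and $Y$,
\begin{equation}\label{eq:nij}
[NX,NY]=N[NX,Y]+N[X,NY].
\end{equation}
\end{defi}

We do not assume that the rank is constant. Tensors of constant rank are described locally in~\cite[Section 10]{DPT24}. A different global counterpart of Nijenhuis tensors, in terms of Lie groupoids, is studied in~\cite{PSV22}.

In a chart, write $N'(u)$ for the derivative of the matrix $N$ in the direction $u$. If $N^2=0$ then $NN'(u)=-N'(u)N$, and we put
\[C(u,v)=N'(Nu)v+NN'(v)u=N'(Nu)v-N'(v)Nu.\]
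The difference of the two sides of~\eqref{eq:nij} is then tensorial, and on constant vector fields it is $C(u,v)-C(v,u)$. So~\eqref{eq:nij} holds if and only if $C$ is symmetric.

We use Hermann's theorem~\cite{Her62}: a locally finitely generated module of vector fields that is closed under brackets partitions $M$ into connected immersed submanifolds, whose tangent spaces consist of the values of those vector fields. By~\eqref{eq:nij}, it applies to the vector fields $NX$. The resulting submanifolds $L$, with $\T_xL=\im N_x$, are the \textbf{leaves} of $N$. When $\ker N=\im N$, the following connection is that of Crampin and Thompson~\cite{CT85}.

\begin{lem}\label{lem:conn}
Let $N$ be a square-zero Nijenhuis tensor.
\begin{enumerate}[(i)]
\item The formula $\nabla_{NX}NY=N[NX,Y]$ defines a flat torsion-free connection on every leaf.
\item Let $\gamma(s,t)$ be a smooth family of curves with $\partial_t\gamma=N\xi$, where $\xi$ is a smooth vector field along $\gamma$. Then each $t\mapsto\gamma(s,t)$ is a smooth curve in a leaf, and $N\partial_s\gamma$ is parallel along it.
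\end{enumerate}
\end{lem}
\begin{proof}
The second expression for $C(u,v)$ depends on $u$ only through $Nu$. By symmetry, it depends on $v$ only through $Nv$. So on the part of a leaf $L$ in a chart, $\Gamma(Nu,Nv)=C(u,v)$ is a well-defined bilinear map. It is smooth because $N:\T M|_L\to\T L$ has smooth local right inverses. Expanding the bracket gives
\[N[NX,Y]=D(NY)(NX)-\Gamma(NX,NY).\]
Along $L$ this depends only on the restrictions of $NX$ and $NY$, and locally every vector field on $L$ is such a restriction. So it defines a connection. The torsion vanishes by~\eqref{eq:nij}. The curvature is
\[N[NX,[NY,Z]]-N[NY,[NX,Z]]-N[[NX,NY],Z],\]
which vanishes by the Jacobi identity.

For (ii), fix $s$ and a chart. The differential equation $\dot x=N_x\xi(s,t)$ restricts to each leaf, so uniqueness of solutions gives the first claim. For $z=\partial_s\gamma$ we have $\partial_tz=N'(z)\xi+N\partial_s\xi$. Hence
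\[\partial_t(Nz)=N'(N\xi)z+NN'(z)\xi=\Gamma(\partial_t\gamma,Nz).\qedhere\]
\end{proof}

\begin{defi}
A square-zero Nijenhuis tensor is \textbf{complete} if each of its leaves is geodesically complete for this connection.
\end{defi}

On a connected manifold $L$ with a complete flat torsion-free connection, $\exp_x:\T_xL\to L$ is a covering which preserves the connections~\cite{AM55}. Hence $D\exp_x(a)$ is parallel transport along $t\mapsto\exp_x(ta)$, and
\begin{equation}\label{eq:exp}
\exp\bigl(D\exp_x(a)b\bigr)=\exp_x(a+b).
\end{equation}

\subsection{From Algebras to Tensors}

A smooth map $k$ from an open subset of a tangent bundle $\T B$ to $M$ intertwines $J_B$ and $N$ precisely when
\begin{equation}\label{eq:CR}
N_{k(x,y)}\,Dk(x,y)(z,w)=D_2k(x,y)z.
\end{equation}

\begin{lem}\label{lem:geo}
Let $N$ be a square-zero Nijenhuis tensor on $M$, and let $k:\T B\to M$ satisfy~\eqref{eq:CR}. Then $t\mapsto k(x,ty)$ is a geodesic in a leaf, with initial velocity $ND_1k(x,0)y$.
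\end{lem}
\begin{proof}
In a chart of $B$, put $\gamma(s,t)=k(x+sy,ty)$. Then~\eqref{eq:CR} gives $\partial_t\gamma=N\partial_s\gamma$, which is parallel by Lemma~\ref{lem:conn}(ii).
\end{proof}

\begin{prop}\label{prop:diff}
The structure tensor $N$ of an algebra $h$ is a complete square-zero Nijenhuis tensor, $h$ satisfies~\eqref{eq:CR}, and $h(x,y)=\exp_x(N_xy)$.
\end{prop}
\begin{proof}
Differentiating~\eqref{eq:h} in $(z,w)$ at $0$ gives~\eqref{eq:CR} for $h$. Its case $y=z=0$ is $N^2=0$. Setting $w=0$ in~\eqref{eq:CR} and differentiating in $y$ at $0$, in the direction $u$, gives
\[C(u,z)=D_2^2h(x,0)(u,z).\]
So $C$ is symmetric. By Lemma~\ref{lem:geo}, the geodesic with initial velocity $N_xy$ is $t\mapsto h(x,ty)$, which is defined for all $t$.
\end{proof}

\subsection{From Tensors to Algebras}

Conversely, a complete tensor defines a function $h(x,y)=\exp_x(N_xy)$ one leaf at a time. The difficulty is to prove that it is smooth where the dimension of the leaves jumps. We do so by propagating smoothness along the fibres of $h$. The use of nilpotence in this step is modelled on the completeness criterion for left-symmetric algebras~\cite{Seg92}.

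\begin{prop}\label{prop:int}
If $N$ is a complete square-zero Nijenhuis tensor on $M$, then $h(x,y)=\exp_x(N_xy)$ is a smooth submersion, and is an algebra with structure tensor $N$.
\end{prop}
\begin{proof}
Let $\Omega\subseteq\T M$ be the open set of points near which $h$ is a smooth submersion satisfying~\eqref{eq:CR}. If $(x,y)\in\Omega$, then for all $z$ and $w$, equations~\eqref{eq:CR} and~\eqref{eq:exp} give
\begin{equation}\label{eq:onOmega}
h\bigl(h(x,y),Dh(x,y)(z,w)\bigr)=\exp\bigl(D\exp_x(Ny)Nz\bigr)=h(x,y+z).
\end{equation}
Clearly $h(x,0)=x$ and $D_2h(x,0)=N_x$. So it suffices to show that $\Omega=\T M$.

\emph{Step 1: $\Omega$ contains the zero section.} Over a chart, let $\Phi_t$ be the flow of
\[\dot x=N_x\xi,\qquad\dot\xi=N'_x(\xi)\xi.\]
Zero vectors are equilibria, so $\Phi_t$ is defined for $0\le t\le1$ on an open neighbourhood $U$ of them. Along a solution, $\ddot x=C(\xi,\xi)=\Gamma(\dot x,\dot x)$, so $x(t)$ is a geodesic in a leaf. Thus $h=\pi\circ\Phi_1$ on $U$, where $\pi$ is the bundle projection, and this is a smooth submersion. Apply Lemma~\ref{lem:conn}(ii) to $\gamma(s,t)=\pi\Phi_t(x+sz,y+sw)$. It shows that $NDh(x,y)(z,w)$ is the parallel transport of $Nz$, which is $D\exp_x(Ny)Nz=D_2h(x,y)z$. So $U\subseteq\Omega$.

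\emph{Step 2: the fibres of $h$ are connected manifolds.} Let $d=\dim M$. Fix a point $p$ in a leaf $L$ of dimension $r$. The fibre $F=h^{-1}(p)$ lies in the manifold $\T M|_L$, of dimension $d+r$. The restriction $h:\T M|_L\to L$ is smooth, and it is a submersion because each $\exp_x\circ N_x$ is one. So $F$ is a $d$-dimensional submanifold of $\T M|_L$, and we give it this topology. For $(x,v)\in F$, put $\gamma(t)=\exp_x(tNv)$ and choose a smooth $\xi$ along $\gamma$ with $N\xi=\dot\gamma$ and $\xi(0)=v$. Then $(\gamma(t),(1-t)\xi(t))$ is a path in $F$ from $(x,v)$ to $(p,0)$.

\emph{Step 3: $\Omega\cap F$ is closed in $F$.} Let $(x,v)\in F$ lie in its closure, and work in a chart around $x$. For small $(y,w)$, and for $(x',v')$ near $(x,v)$, Step 1 allows us to define
\[\Psi_{y,w}(x',v')=\bigl(h(x',y),\ Dh(x',y)(v'-y,w)\bigr).\]
This is smooth in all variables, and $\Psi_{0,0}$ is the identity. So for small $(y,w)$ it is a local diffeomorphism at $(x,v)$. By~\eqref{eq:onOmega}, we have $h\circ\Psi_{y,w}=h$. Moreover, $\Psi_{y,w}$ has the form $(g(x'),Dg(x')v'+a(x'))$. Its derivative therefore commutes with $J:(z,z')\mapsto(0,z)$, so precomposition with it preserves~\eqref{eq:CR}. Consequently $(x,v)\in\Omega$ as soon as
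\[\psi(y,w)=\Psi_{y,w}(x,v)\]
lies in $\Omega$ for some sufficiently small $(y,w)$.

The map $\psi$ is smooth into $\T M|_L$ and takes its values in $F$. It is thus enough to show that it has rank $d$ at $0$, for then its values on any neighbourhood of $0$ cover a neighbourhood of $(x,v)$ in $F$. With $N=N_x$ and $Q=N'_x(v)$, its derivative at $0$ is
\[(y,w)\longmapsto(Ny,\ Qy-y+Nw).\]
Differentiating $N^2=0$ once and twice in the direction $v$ gives
\[QN=-NQ,\qquad 2Q^2=-N''(v,v)N-NN''(v,v).\]
So $Q$ preserves $\im N$, and $Q^2$ maps $\ker N$ into $\im N$. If $(y,w)$ is in the kernel of the derivative, then $y\in\ker N$ and
\[y\equiv Qy\equiv Q^2y\equiv0\pmod{\im N}.\]
Also $y$ determines $w$ modulo $\ker N$. The kernel therefore has dimension at most $r+(d-r)=d$, and so the rank is $d$.

The set $\Omega\cap F$ is open and closed in the connected space $F$, and it contains $(p,0)$. So it is all of $F$. As $p$ was arbitrary, $\Omega=\T M$.
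\end{proof}

\subsection{The Classification}

\begin{thm}\label{thm:smooth}
The Eilenberg-Moore category of the tangent bundle monad on smooth manifolds is isomorphic to the following category. Its objects are manifolds with a complete square-zero Nijenhuis tensor, and its morphisms $f:(M,N)\to(\widetilde M,\widetilde N)$ are the smooth maps with $\T f\circ N=\widetilde N\circ\T f$. The correspondence is given by
\[N_x=D_2h(x,0),\qquad h(x,y)=\exp_x(N_xy).\]
The category $\mathsf{SMOOTH}^\T$ is the full subcategory on the Euclidean spaces.
\end{thm}
\begin{proof}
Propositions~\ref{prop:diff} and~\ref{prop:int} give the bijection on objects. Differentiating $f\circ h=\tilde h\circ\T f$ in $y$ at $0$ shows that algebra morphisms intertwine the tensors. Conversely, if $f$ intertwines them, then $f\circ h$ satisfies~\eqref{eq:CR} for $\widetilde N$. By Lemma~\ref{lem:geo},
\[f(h(x,y))=\exp_{f(x)}\bigl(\widetilde N\,Df(x)y\bigr)=\tilde h(\T f(x,y)).\qedhere\]
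\end{proof}

In particular, Jubin's integrability result holds with no tameness hypothesis, and the geometry of the leaves is determined as well.

\begin{cor}
Every algebra $h:\T M\to M$ is a submersion. The distribution $\im N$ is integrable, its leaf through $x$ is $h(\T_xM)$, and $h$ induces a universal covering of this leaf by $\T_xM/\ker N_x$. Every leaf is a complete flat affine manifold.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:diff} we have $h(x,-)=\exp_x\circ N_x$, and $\exp_x$ is a covering of the leaf. The first claim is part of Proposition~\ref{prop:int}.
\end{proof}

\begin{exa}
Let $X_1,\dots,X_k$ be commuting vector fields on a manifold $E$, possibly with zeros. On $\R^k\times E$, with coordinates $b_i$ on $\R^k$, the tensor $N=\sum_i db_i\otimes X_i$ is a square-zero Nijenhuis tensor. Since $\nabla_{X_i}X_j=0$, its geodesics are the integral curves of the constant linear combinations of the $X_i$. So it comes from an algebra precisely when the $X_i$ generate an action of $\R^k$.

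Completeness is not automatic on compact manifolds. The constant tensor $db\otimes\partial/\partial u$ descends to the torus $(\R^2\setminus0)/(p\sim2p)$, where the leaves in $b=0$ are incomplete.
\end{exa}

\section{Conclusions and Future Work}

Given negatives and the constancy principle, the theorem of Alvarez-Picallo and Lemay extends from linear algebras to all algebras, up to retracts, precisely when the difference combinator is exact. Beyond that case the algebras are still determined by their structure tensors, and on smooth manifolds we have identified the tensors that occur.

Two questions remain. We do not know whether Fitting decompositions can be omitted from Theorem~\ref{thm:split}. Also, Jubin's setting includes Banach manifolds, while our proof of Theorem~\ref{thm:smooth} uses finite dimensionality, both in Hermann's theorem and in the rank count of Proposition~\ref{prop:int}.

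\end{document}
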